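\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The Littlewood--Offord inequality in normed spaces\\ from logarithmically many random bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Erd\H{o}s (1945) and Kleitman (1970), a sum of $n$ vectors of norm at least $1$ with independent random signs falls in a given open unit ball with probability $O(1/\sqrt n)$. We construct explicit signs that satisfy the same bound in every normed space and use only $O(\log n)$ random bits, which is optimal. Even on the real line, the explicit sample spaces that were known had superpolynomial size. The proof rests on a Fourier-analytic criterion for Kleitman's bound that does not require independence. We also prove a dimension-independent Littlewood--Offord inequality for Markov chains, with the optimal dependence on the spectral gap. These results answer two questions of Rao (2021).
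\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. All normed spaces are real, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ stand for the Euclidean norm and scalar product. Call a random vector $x\in\{-1,1\}^n$ {\em explicit with seed length $s$} if it is the output of a deterministic algorithm that receives $n$ and a uniformly random element of $\{0,1\}^s$, and runs in time polynomial in $n$. Such an $x$ is uniformly distributed on a multiset of size $2^s$. Call $x$ {\em $t$-wise independent} if any $t$ or fewer of its coordinates are independent and uniformly distributed.

\begin{theorem}\label{thm:main}
For every $n\ge 2$ there is an explicit random vector $x\in\{-1,1\}^n$ with seed length $O(\log n)$ that has the following property. Let $(X,\|\cdot\|_X)$ be a normed space, let $k\in[n]$, and suppose that at least $k$ of the vectors $v_1,\ldots,v_n\in X$ have norm at least $1$. Then
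\begin{equation}\label{eq:main}
\forall\, z\in X,\qquad \Pr\big[\|x_1v_1+\cdots+x_nv_n-z\|_X<1\big]\lesssim \frac{1}{\sqrt k}.
\end{equation}
\end{theorem}

We write $a\lesssim b$, or $b\gtrsim a$, when $a$ is at most a universal constant times $b$. The constants in the $O(\cdot)$ notation are universal too.

For independent signs, \eqref{eq:main} is the solution of the problem of Littlewood and Offord~\cite{LO43}. It is due to Erd\H{o}s~\cite{Erd45} when $X=\R$ and to Kleitman~\cite{Kle70} in general, with the exact bound $2^{-k}\binom{k}{\lfloor k/2\rfloor}$. Theorem~\ref{thm:main} retains the order of this bound on a sample space of polynomial size. The seed length cannot be improved by more than a constant factor, because \eqref{eq:main} forces every atom of $x$ to have probability $O(1/\sqrt n)$. The ball cannot be enlarged at all: for the standard basis of $\ell_\infty^n$, every signed sum lies in the closed unit ball.

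The derandomization of the Littlewood--Offord inequality has been studied on the real line. Kabanets, Kane and Lu~\cite{KKL17} obtained it, up to a factor $(\log n)^{O(1/c)}$ in the probability, with seed length about $n^c$ for any fixed $c\in(0,1)$. Rao~\cite{Rao21} proved the following statement, and asked for smaller explicit sets.

\begin{theorem}[Rao]\label{thm:rao}
There is an explicit set $D\subseteq\{-1,1\}^n$ of size $2^{O(\sqrt n)}$ such that a uniformly random $x\in D$ satisfies $\Pr[|x_1v_1+\cdots+x_nv_n-z|\le 1]\lesssim 1/\sqrt n$ for all $v_1,\ldots,v_n\ge 1$ and $z\in\R$.
\end{theorem}

The best bound that we know in the literature comes from the pseudorandom generator of Gopalan, Kane and Meka~\cite{GKM18}. It approximates the measure of every halfspace to within $\varepsilon$ with seed length $O(\log(n/\varepsilon)(\log\log(n/\varepsilon))^2)$. The choice $\varepsilon=1/\sqrt n$ gives the case $X=\R$ of~\eqref{eq:main} on a sample space of size $n^{O((\log\log n)^2)}$. We are not aware of an earlier derandomization for general norms.

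The saving in Theorem~\ref{thm:main} comes from not approximating the uniform measure. For $t\in\R$ and $\theta\in\R^n$ set
$$
\|t\|_\T\eqdef\dist(t,\pi\Z)\qquad\mathrm{and}\qquad V(\theta)\eqdef\sum_{j=1}^n\|\theta_j\|_\T^2 .
$$
The characteristic function of independent signs decays exponentially in $V(\theta)$. We ask only for polynomial decay. This allows a different accuracy at each scale of $V(\theta)$, and the costs of the scales then form a geometric series.

\begin{theorem}\label{thm:fourier}
For every $n\ge2$ there is an explicit $12$-wise independent random vector $x\in\{-1,1\}^n$ with seed length $O(\log n)$ such that
\begin{equation}\label{eq:decay}
\forall\,\theta\in\R^n,\qquad \big|\E\big[e^{\ii\langle\theta,x\rangle}\big]\big|\lesssim\frac{1}{(1+V(\theta))^2}.
\end{equation}
\end{theorem}

This is the random vector of Theorem~\ref{thm:main}. It also inherits the refinement of Erd\H{o}s's bound that S\'ark\"ozy and Szemer\'edi~\cite{SS65} proved for independent signs.

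\begin{corollary}\label{cor:distinct}
If $x$ is as in Theorem~\ref{thm:fourier} and $v_1,\ldots,v_n$ are distinct positive integers, then for every $z\in\Z$ we have $\Pr[x_1v_1+\cdots+x_nv_n=z]\lesssim n^{-3/2}$.
\end{corollary}

Our construction uses random walks on expanders, and its analysis also yields a result about general Markov chains. Let $\{W_t\}_{t=1}^\infty$ be a stationary Markov chain on a finite set, with transition matrix $A$ and stationary measure $\mu$. Let $E_\mu$ be the orthogonal projection of $L_2(\mu)$ onto the constant functions, and put $\lambda=\|A-E_\mu\|_{L_2(\mu)\to L_2(\mu)}$. We do not assume reversibility. Say that a real function $f$ on the state space is {\em spread} if $\Pr[|f(W)-f(W')|\ge2]\ge\frac12$ when $W,W'$ are independent with law $\mu$. Every $\{-1,1\}$-valued function with mean zero is spread.

\begin{theorem}\label{thm:markov}
There is a universal constant $c>0$ for which the following holds. Suppose that $\lambda<1$, that $f_1,\ldots,f_n$ are spread, and that $v_1,\ldots,v_n$ are vectors of norm at least $1$ in a normed space $X$. Then
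\begin{equation}\label{eq:markov banach}
\forall\, z\in X,\qquad \Pr\bigg[\Big\|\sum_{j=1}^nf_j(W_j)v_j-z\Big\|_X\le c\sqrt{1-\lambda}\bigg]\lesssim\frac{1}{\sqrt{(1-\lambda)n}}.
\end{equation}
If $X$ is a Hilbert space, then also
\begin{equation}\label{eq:markov hilbert}
\forall\, z\in X,\ \forall\,\rho\ge1,\qquad \Pr\bigg[\Big\|\sum_{j=1}^nf_j(W_j)v_j-z\Big\|_X\le \rho\bigg]\lesssim\frac{\rho}{\sqrt{(1-\lambda)n}}.
\end{equation}
\end{theorem}

\begin{remark}
For reversible chains, mean zero signs and $X=\ell_2^d$, Rao~\cite{Rao21} bounded the probability in~\eqref{eq:markov hilbert} by a constant multiple of $\rho\sqrt d/((1-\lambda)\sqrt n)$. He asked whether the dependence on $d$ can be removed. Inequality~\eqref{eq:markov hilbert} removes it, and also improves the power of $1-\lambda$.
\end{remark}

\begin{remark}
Both appearances of $1-\lambda$ in~\eqref{eq:markov banach} are optimal. For the probability, as in~\cite{Rao21}, take the chain $A=\lambda\Id+(1-\lambda)E_\mu$ on $\{-1,1\}$ with $\mu$ uniform. The integer $\sum_{j=1}^n(-1)^jW_j$ has variance $\sum_{i,j}(-\lambda)^{|i-j|}\le(1-\lambda)n+1$. By Chebyshev's inequality it has an atom of probability $\gtrsim1/\sqrt{(1-\lambda)n+1}$.

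For the radius, take the lazy random walk on $\Z/N\Z$, for which $1-\lambda=\sin^2(\pi/N)$. If $a$ is a large enough universal constant, then $f(w)=a\cos(2\pi w/N)$ is spread for all large $N$. Let $n$ be even and $v_{2j-1}=-v_{2j}=e_j\in\ell_\infty^{n/2}$. However large $n$ is, $\|\sum_jf(W_j)v_j\|_\infty\le2\pi a/N\lesssim\sqrt{1-\lambda}$ with probability $1$.
\end{remark}

\begin{remark}
Our proof gives a universal constant in~\eqref{eq:main}, and we do not know if Kleitman's bound can be matched up to a factor $1+o(1)$ with seed length $O(\log n)$. Also, \eqref{eq:main} is a one-sided estimate. It does not provide a generator for halfspaces with seed length $O(\log(n/\varepsilon))$.
\end{remark}

It is routine to deduce the Hilbertian case of~\eqref{eq:main} from~\eqref{eq:decay}. For a general norm, the Fourier method has no Euclidean structure to start from, and Kleitman's inductive argument uses the entire cube. We handle this case through the following dual statement, whose proof builds a Euclidean structure out of the event that is being estimated.

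\begin{theorem}\label{thm:transfer}
Let $x\in\{-1,1\}^n$ be $12$-wise independent, and suppose that $|\E[e^{\ii\langle\theta,x\rangle}]|\le K(1+V(\theta))^{-2}$ for all $\theta\in\R^n$. Let $I\subseteq[n]$ have size $k\ge1$. For each $i\in I$ let $\ell_i:\R^n\to\R$ be an affine function that does not depend on the $i$'th variable. Then
$$
\Pr\big[x_i\ell_i(x)>0\ \text{for all}\ i\in I\big]\lesssim\frac{K}{\sqrt k}.
$$
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

We prove Theorem~\ref{thm:fourier} first and Theorem~\ref{thm:transfer} second. The starting point is an estimate for products along a Markov chain. Estimates of this type go back to Nagaev under stronger mixing assumptions; see~\cite{MPP20}. Rao~\cite{Rao21} obtained one by expanding an alternating product of diagonal and transition matrices around $E_\mu$, following Naor, Rao and Regev~\cite{NRR20}. We treat the same product with the factorization of Le\'on and Perron~\cite{LP04} (see~\cite{FJS21} for non-reversible chains), which loses only one power of $1-\lambda$.

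\begin{lemma}\label{lem:product}
Let $\{W_t\}_{t=1}^\infty$ and $\lambda$ be as in the Introduction. If $g_1,\ldots,g_L$ are complex functions of modulus $1$ on the state space, then
$$
\bigg|\E\Big[\prod_{t=1}^Lg_t(W_t)\Big]\bigg|\le\exp\bigg(-\frac{1-\lambda}{4}\sum_{t=1}^L\Big(1-\big|\E[g_t(W_1)]\big|^2\Big)\bigg).
$$
\end{lemma}

\begin{proof}
Work in the complex space $L_2(\mu)$. Put $B=E_\mu+\sqrt\lambda(\Id-E_\mu)$ and $C=E_\mu+(A-E_\mu)/\lambda$, with $C=E_\mu$ if $\lambda=0$. Since $AE_\mu=E_\mu A=E_\mu$, we have $A=BCB$ and $\|C\|\le1$. Let $G_t$ be multiplication by $g_t$. As $B$ is self-adjoint and $B\mathbf 1=\mathbf 1$,
$$
\E\Big[\prod_{t=1}^Lg_t(W_t)\Big]=\langle G_1AG_2\cdots AG_L\mathbf 1,\mathbf 1\rangle=\big\langle(BG_1B)C(BG_2B)\cdots C(BG_LB)\mathbf 1,\mathbf 1\big\rangle.
$$
So it is enough to show that $\|BG_tB\|^2\le1-(1-\lambda)s^2/2$, where $s=(1-|\E[g_t(W_1)]|^2)^{1/2}$.

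Let $u$ be a unit vector, and set $a=|\langle u,\mathbf 1\rangle|$ and $b=\sqrt{1-a^2}$. Then $\|G_tBu\|^2=\|Bu\|^2=1-(1-\lambda)b^2$. Split $Bu$ and $\overline{g_t}$ into their constant and mean zero parts. By Cauchy--Schwarz,
$$
|\langle G_tBu,\mathbf 1\rangle|^2\le\Big(a\sqrt{1-s^2}+\sqrt\lambda\, bs\Big)^2\le(a^2+2\lambda b^2)\Big(1-\frac{s^2}{2}\Big)\le(1+\lambda b^2)\Big(1-\frac{s^2}{2}\Big)\le1+\lambda b^2-\frac{s^2}{2}.
$$
Hence $\|BG_tBu\|^2=\lambda\|G_tBu\|^2+(1-\lambda)|\langle G_tBu,\mathbf 1\rangle|^2\le1-(1-\lambda)s^2/2$.
\end{proof}

We use two standard explicit objects. If $m$ and $L$ are powers of $2$, then polynomials over a field of characteristic $2$ give a random function $[m]\to[L]$ with $t$-wise independent uniform values and seed length $O(t\log(mL))$. For every even $a$, the Margulis--Gabber--Galil graph is an explicit $8$-regular graph on $\{0,1\}^a$ whose random walk has $\lambda\le5\sqrt2/8<0.9$; see~\cite{GG81} and~\cite[Theorem~8.2]{HLW06}. By an {\em expander walk} on a set of seeds we mean the stationary walk on this graph, after padding the seeds to even length. Its first $L$ vertices cost at most $a+3L$ bits, and Lemma~\ref{lem:product} holds for it with $\frac1{40}$ in place of $\frac{1-\lambda}{4}$.

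For a random sign vector $y$, neither $|\E[e^{\ii\langle\theta,y\rangle}]|$ nor $V(\theta)$ changes when a multiple of $\pi$ is added to a coordinate of $\theta$. In the proofs of the next three lemmas we therefore assume that $|\theta_j|\le\pi/2$ for all $j$, so that $V(\theta)=|\theta|^2$. The first two of them follow the scheme of Naor and Naor~\cite{NN93}, which was adapted to characteristic functions in~\cite{GKM18}: subsample at all rates to get a constant gain, and then amplify.

\begin{lemma}\label{lem:base}
There is a universal $c_1>0$ such that for every power of two $m\ge2$ there is an explicit $\zeta\in\{-1,1\}^m$ with seed length $O(\log m)$ that satisfies $|\E[e^{\ii\langle\theta,\zeta\rangle}]|\le1-c_1$ whenever $V(\theta)\ge1$.
\end{lemma}

\begin{proof}
Let $2^r=16m$. Using a pairwise independent function $[m]\to[2^r]$, assign to the indices $j\in[m]$ pairwise independent levels $h(j)\in[r+1]$ such that $\Pr[h(j)=t]=2^{-t}$ for $t\in[r]$. Let $w\mapsto\sigma(w)\in\{-1,1\}^m$ generate $4$-wise independent signs from $O(\log m)$ bits. Let $W_1,\ldots,W_{r+1}$ be an expander walk on its seeds, independent of $h$. Define $\zeta_j=\sigma_j(W_{h(j)})$.

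Condition on $h$ and put $Z_t(w)=\sum_{h(j)=t}\theta_j\sigma_j(w)$, so that $\langle\theta,\zeta\rangle=\sum_tZ_t(W_t)$. Let $\Delta_t$ be the difference of the values of $Z_t$ at two independent uniform seeds. By $4$-wise independence,
$$
\E[\Delta_t^2]=2\sum_{h(j)=t}\theta_j^2\qquad\mathrm{and}\qquad\E[\Delta_t^4]=8\sum_{h(j)=t}\theta_j^4+12\sum_{\substack{i\ne j\\ h(i)=h(j)=t}}\theta_i^2\theta_j^2 .
$$
Since $1-\cos u\ge u^2/2-u^4/24$ and $1-\theta_j^2/3\ge1-\pi^2/12>1/6$, it follows that
$$
s_t^2\eqdef1-\big|\E[e^{\ii Z_t}]\big|^2=\E[1-\cos\Delta_t]\ge\frac16\sum_{h(j)=t}\theta_j^2-\frac12\sum_{\substack{i\ne j\\ h(i)=h(j)=t}}\theta_i^2\theta_j^2 .
$$
As $1\le V(\theta)\le\pi^2m/4<2^r/6$, we can fix $t\in[r]$ for which $\nu=2^{-t}V(\theta)$ lies in $[\frac1{12},\frac16]$. Averaging over $h$ gives $\E_h[s_t^2]\ge\nu/6-\nu^2/2\ge1/144$. By Lemma~\ref{lem:product},
\[
\big|\E[e^{\ii\langle\theta,\zeta\rangle}]\big|\le\E_h\big[e^{-s_t^2/40}\big]\le1-\frac{\E_h[s_t^2]}{80}\le1-\frac{1}{80\cdot144}.\qedhere
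\]
\end{proof}

\begin{lemma}\label{lem:large}
For every power of two $m\ge2$ there is an explicit $y\in\{-1,1\}^m$ with seed length $O(\log m)$ that satisfies $|\E[e^{\ii\langle\theta,y\rangle}]|\lesssim m^{-2}$ whenever $V(\theta)\ge\frac14m^{1/16}$.
\end{lemma}

\begin{proof}
Let $L=O(\log m)$ be the least power of two with $e^{-c_1L/40}\le m^{-2}$. Let $h:[m]\to[L]$ be $66$-wise independent. Independently, let $W_1,\ldots,W_L$ be an expander walk on the seeds of the vector $\zeta$ of Lemma~\ref{lem:base}. Define $y_j=\zeta_j(W_{h(j)})$.

Write $V=V(\theta)$. The assertion is trivial for bounded $m$, so assume that $V\ge2L$. For $b\in[L]$ the sum $V_b=\sum_{h(j)=b}\theta_j^2$ has mean $V/L$. Its central moment of order $66$ is the same as for a uniformly random $h$, so by Hoeffding's inequality it is $\lesssim(\sum_j\theta_j^4)^{33}\lesssim V^{33}$. Therefore
$$
\Pr\Big[\min_{b\in[L]}V_b<1\Big]\lesssim L\Big(\frac{2L}{V}\Big)^{66}V^{33}\lesssim L^{67}m^{-\frac{33}{16}}\lesssim m^{-2}.
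$$
Fix $h$ with $V_b\ge1$ for all $b$. By Lemma~\ref{lem:base}, each function $g_b(w)=\exp(\ii\sum_{h(j)=b}\theta_j\zeta_j(w))$ satisfies $1-|\E[g_b]|^2\ge c_1$. By Lemma~\ref{lem:product}, the conditional expectation of $e^{\ii\langle\theta,y\rangle}=\prod_bg_b(W_b)$ has modulus at most $e^{-c_1L/40}\le m^{-2}$.
\end{proof}

When $V(\theta)$ is too small for Lemma~\ref{lem:large}, we reduce the dimension with the sketch of~\cite{AMS99,CCF04}. The next lemma shows that this sketch nearly preserves the periodic quantity $V(\theta)$, as it does the Euclidean norm.

\begin{lemma}\label{lem:sketch}
Let $h:[m']\to[m]$ be pairwise independent, and let $\sigma\in\{-1,1\}^{m'}$ be $4$-wise independent and independent of $h$. Given $\theta\in\R^{m'}$ with $V(\theta)\ge1$, define $\eta\in\R^m$ by $\eta_b=\sum_{h(j)=b}\sigma_j\theta_j$. Then
$$
\E\Big[\big(\sqrt{V(\eta)}-\sqrt{V(\theta)}\big)^2\Big]\le\frac{16V(\theta)^2}{m}.
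$$
\end{lemma}

\begin{proof}
Reducing $\theta$ modulo $\pi$ does not affect $V(\eta)$. Put
$$
q_b=\sum_{h(j)=b}\theta_j^2,\qquad d_b=\eta_b^2-q_b,\qquad p_b=\sum_{\substack{i\ne j\\ h(i)=h(j)=b}}\theta_i^2\theta_j^2 .
$$
The independence assumptions give
\begin{equation}\label{eq:second moments}
\E\Big[\Big(\sum_bd_b\Big)^2\Big]=\E\Big[\sum_bd_b^2\Big]=2\,\E\Big[\sum_bp_b\Big]\le\frac{2V(\theta)^2}{m}.
\end{equation}
If $q_b\ge\pi^2/4$, then $(q_b-\pi^2/4)^2\le q_b^2-\pi^2q_b/4\le q_b^2-\sum_{h(j)=b}\theta_j^4=p_b$. So, for every $b$,
$$
0\le|\eta_b|-\|\eta_b\|_\T\le2\Big(|\eta_b|-\frac\pi2\Big)_+\le\Big(\eta_b^2-\frac{\pi^2}{4}\Big)_+\le|d_b|+\sqrt{p_b}.
$$
Also $\big||\eta|-|\theta|\big|\le\big||\eta|^2-|\theta|^2\big|=|\sum_bd_b|$, because $|\theta|\ge1$. By the triangle inequality,
$$
\big|\sqrt{V(\eta)}-\sqrt{V(\theta)}\big|\le\Big|\sum_bd_b\Big|+\Big(\sum_bd_b^2\Big)^{\frac12}+\Big(\sum_bp_b\Big)^{\frac12}.
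$$
The lemma follows from~\eqref{eq:second moments}, since $2\sqrt2+1<4$.
\end{proof}

We now repeatedly replace the dimension by its square root, as in~\cite{KMN11,CRSW13,GKM18}. In those works every stage must meet the final error bound. Here a stage in dimension $m$ may fail with probability $m^{-\Omega(1)}$, so it needs only $O(\log m)$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Put $m_j=2^{2^j}$ and let $J\ge1$ be minimal with $m_J\ge n$. Since $m_J\le n^2$ and extra coordinates can be discarded, we may assume that $n=m_J$. Choose the following objects independently. For $0\le j\le J$, let $y^{(j)}\in\{-1,1\}^{m_j}$ be as in Lemma~\ref{lem:large}. For $j\in[J]$, let $\sigma^{(j)}\in\{-1,1\}^{m_j}$ be $12$-wise independent and let $h_j:[m_j]\to[m_{j-1}]$ be pairwise independent. Define $x^{(0)}=y^{(0)}$ and
$$
\forall\, j\in[J],\ \forall\, i\in[m_j],\qquad x^{(j)}_i\eqdef y^{(j)}_i\sigma^{(j)}_ix^{(j-1)}_{h_j(i)}.
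$$
The vector $x=x^{(J)}$ is explicit, and its seed length is $\lesssim\sum_{j=0}^J2^j\lesssim\log n$. It is $12$-wise independent because $\sigma^{(J)}$ is.

Fix $\theta\in\R^n$ and write $V=V(\theta)$. We may assume that $V\ge36$. Define $\theta^{(J)}=\theta$ and
$$
\theta^{(j-1)}_b\eqdef\sum_{h_j(i)=b}y^{(j)}_i\sigma^{(j)}_i\theta^{(j)}_i .
$$
For every $j$ we have $\langle\theta,x\rangle=\langle\theta^{(j)},x^{(j)}\rangle$, and $\theta^{(j)}$ is determined by the objects of index greater than $j$. Let $j_0$ be the largest $j\le J$ with $m_j\le V^{16}$. If $j_0<J$, then $m_{j_0}>V^8$. If $j_0=J$, then $m_{j_0}\ge4V/\pi^2$. In both cases $m_{j_0}\gtrsim V$.

For $j_0\le j<J$, call step $j$ good if $|V(\theta^{(j)})^{1/2}-V(\theta^{(j+1)})^{1/2}|\le m_j^{-1/4}$. Since $\sum_{j\ge0}m_j^{-1/4}<3\le\sqrt V/2$, if steps $J-1,\ldots,j$ are good, then $V/4\le V(\theta^{(j)})\le4V$. Apply Lemma~\ref{lem:sketch} conditionally on $\theta^{(j+1)}$ and $y^{(j+1)}$. By Chebyshev's inequality, the probability that steps $J-1,\ldots,j+1$ are good and step $j$ is not is at most $256V^2/\sqrt{m_j}$. So all the steps are good except with probability
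$$
\lesssim\sum_{j_0\le j<J}\frac{V^2}{\sqrt{m_j}}\lesssim\frac{1}{V^2}.
$$
When they are, $V(\theta^{(j_0)})\ge V/4\ge\frac14m_{j_0}^{1/16}$. Condition on all the objects other than $y^{(j_0)}$. Then $\langle\theta,x\rangle=\langle\theta',y^{(j_0)}\rangle$, where $\theta'$ is a fixed vector that differs from $\theta^{(j_0)}$ only in the signs of its coordinates. By Lemma~\ref{lem:large}, if all the steps are good, then the conditional expectation of $e^{\ii\langle\theta,x\rangle}$ has modulus $\lesssim m_{j_0}^{-2}\lesssim V^{-2}$. This proves~\eqref{eq:decay}.
\end{proof}

We turn to small ball probabilities. The following lemma is an instance of the method of Esseen~\cite{Ess66} and Hal\'asz~\cite{Hal77}. In this section it is used with $\gamma=1$ and $D=\Id$; the general form is for Theorem~\ref{thm:markov}. Given vectors $u_1,\ldots,u_n$ in a Hilbert space and $\beta>0$, call an ordered pair of indices $(i,j)$ {\em $\beta$-transversal} if $|u_i|\ge\beta$ and $\dist(u_j,\R u_i)\ge\beta$.

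\begin{lemma}\label{lem:hilbert}
Fix $K,\gamma>0$. Let $D$ be a random diagonal matrix whose diagonal entries are at least $1$, and let $\xi\in\R^n$ be a random vector such that
\begin{equation}\label{eq:general decay}
\forall\,\theta\in\R^n,\qquad\big|\E\big[e^{\ii\langle\theta,\xi\rangle}\big]\big|\le K\,\E\big[(1+\gamma V(D\theta))^{-2}\big].
\end{equation}
Let $u_1,\ldots,u_n,z$ be vectors in a Hilbert space, let $S=\sum_j\xi_ju_j$, and let $0<\beta\le\rho$.
\begin{enumerate}
\item[(a)] If at least $k$ of the $u_j$ have norm at least $\beta$, then $\Pr[|S-z|\le\rho]\lesssim K\rho/(\beta\sqrt{\gamma k})$.
\item[(b)] If there are at least $k$ disjoint $\beta$-transversal pairs, then $\Pr[|S-z|\le\rho]\lesssim K\rho^2/(\beta^2\gamma k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the space is finite dimensional and that $k\in\N$. Let $g$ be a standard Gaussian vector in it, and put $\theta_j=\langle g,u_j\rangle/\rho$. Then
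\begin{equation}\label{eq:esseen}
e^{-\frac12}\Pr[|S-z|\le\rho]\le\E\Big[e^{-\frac{|S-z|^2}{2\rho^2}}\Big]=\E\Big[e^{\frac{\ii}{\rho}\langle g,S-z\rangle}\Big]\le K\,\E_D\E_g\big[(1+\gamma V(D\theta))^{-2}\big].
\end{equation}
If $Y$ is Gaussian with any mean and with standard deviation at least $\sigma\in(0,1]$, then the density of $Y$ modulo $\pi$ is $\lesssim1/\sigma$. Hence
\begin{equation}\label{eq:wrapped}
\forall\, t>0,\qquad\Pr[\|Y\|_\T\le t]\lesssim\frac t\sigma .
\end{equation}

Fix $D$, and put $Y_j=D_{jj}\theta_j$ and $\sigma=\beta/\rho$. In case (a), fix $k$ indices as in the assumption. If $V(D\theta)\le T$, then at least half of them satisfy $\|Y_j\|_\T\le\sqrt{2T/k}$. By~\eqref{eq:wrapped} and Markov's inequality, $\Pr[V(D\theta)\le T]\lesssim\sqrt{T/(\sigma^2k)}$.

In case (b), fix $k$ pairs as in the assumption. If $V(D\theta)\le T$, then at least half of them satisfy $\|Y_i\|_\T,\|Y_j\|_\T\le\sqrt{2T/k}$. For a $\beta$-transversal pair, both the standard deviation of $Y_i$ and the conditional standard deviation of $Y_j$ given $Y_i$ are at least $\sigma$. Two applications of~\eqref{eq:wrapped} and Markov's inequality now give $\Pr[V(D\theta)\le T]\lesssim T/(\sigma^2k)$.

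To conclude, insert these bounds into~\eqref{eq:esseen} by means of the identity
\[
\E_g\big[(1+\gamma V(D\theta))^{-2}\big]=\int_0^\infty\frac{2\Pr[V(D\theta)\le T/\gamma]}{(1+T)^3}\,dT.\qedhere
\]
\end{proof}

Theorem~\ref{thm:transfer} assumes nothing about the size of $x_i\ell_i(x)$, so the moments of $\ell_i$ on the event in question could be dominated by a few outliers. We will suppress these by rescaling the points of the event, which does not change any sign. This idea is due to Forster~\cite{For02}, and the weights that we use are a low-rank variant of Maronna's estimator of scatter~\cite{Mar76}.

\begin{lemma}\label{lem:weights}
Let $x$ be a random vector with values in a finite set $\Omega\subseteq\R^{n+1}$, and let $R\in[n]$ and $\delta>0$. For $\omega:\Omega\to[0,1]$ put $\Sigma=\delta\,\Id+\E[\omega(x)xx^{\mathsf T}]$. Let $\tau$ be the $(R+1)$'th largest eigenvalue of $\Sigma^{-1}$, and let $Q$ be the positive part of the symmetric matrix $\Sigma^{-1}-\tau\Id$. Then $\omega$ can be chosen so that
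$$
\E[\omega(x)]\ge\frac12\qquad\mathrm{and}\qquad\forall\, y\in\Omega,\quad\omega(y)\langle Qy,y\rangle\le2R.
$$
\end{lemma}

\begin{proof}
The matrix $Q$ depends continuously on $\omega\in[0,1]^\Omega$. By Brouwer's fixed point theorem there is $\omega$ with $\omega(y)=(1+\langle Qy,y\rangle/(2R))^{-1}$ for all $y\in\Omega$. Equivalently, $\omega(y)\langle Qy,y\rangle=2R(1-\omega(y))$, which gives the second assertion. Since $Q$ has rank at most $R$ and $0\preceq Q\preceq\Sigma^{-1}$, taking expectations gives $2R(1-\E[\omega(x)])\le\tr(Q\Sigma)\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Adjoin to $x$ the coordinate $x_0=1$. Then $\ell_i(x)=\langle b_i,x\rangle$ for a vector $b_i=(b_i(0),\ldots,b_i(n))$ with $b_i(i)=0$. Let $\Omega$ be the set of values of $x$ at which $x_i\langle b_i,x\rangle>0$ for all $i\in I$, and let $\alpha=\Pr[x\in\Omega]$. Since $K\ge1$ (take $\theta=0$), we may assume that $\alpha\ge k^{-1/2}$ and that $k$ exceeds a large universal constant. Write $\E_\Omega$ and $\Pr_\Omega$ for expectation and probability conditioned on $x\in\Omega$, and set
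$$
M\eqdef8k^{\frac1{12}}\qquad\mathrm{and}\qquad R\eqdef\lceil16M^2\rceil\le n .
$$

We first record what limited independence says about $\Omega$. An even polynomial of degree at most $12$ in $(x_0,\ldots,x_n)$ has the same expectation as it has for $n+1$ independent signs. For independent signs, a polynomial $F$ of degree $d$ satisfies $\|F\|_q\le(q-1)^{d/2}\|F\|_2$ for $q\ge2$; see~\cite[Theorem~9.21]{OD14}. Consequently
\begin{equation}\label{eq:linear}
\forall\, w\in\R^{n+1},\qquad\big(\E_\Omega[\langle w,x\rangle^4]\big)^{\frac14}\le\big(\alpha^{-1}\E[\langle w,x\rangle^{12}]\big)^{\frac1{12}}\le M|w|.
\end{equation}
For $\psi:\Omega\to[0,1]$, the symmetric matrix $\Gamma_\psi=\E_\Omega[\psi\, xx^{\mathsf T}]-\E_\Omega[\psi]\Id$ has zero diagonal. So its Hilbert--Schmidt norm satisfies
$$
\|\Gamma_\psi\|_\HS^2=\E_\Omega\big[\psi\langle\Gamma_\psi x,x\rangle\big]\le\big(\alpha^{-1}\E[\langle\Gamma_\psi x,x\rangle^6]\big)^{\frac16}\le5\sqrt2\,\alpha^{-\frac16}\|\Gamma_\psi\|_\HS ,
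$$
and therefore
\begin{equation}\label{eq:HS}
\|\Gamma_\psi\|_\HS\le M.
\end{equation}

Choose $\delta>0$ so small that $\delta|b_i|^2\le\frac12\langle b_i,y\rangle^2$ for all $i\in I$ and $y\in\Omega$. Apply Lemma~\ref{lem:weights} to the conditional law of $x$, obtaining $\omega,\Sigma,\tau,Q$. We have $\Sigma\succeq\frac12\Id+\Gamma_\omega$, so by~\eqref{eq:HS} at most $16M^2\le R$ eigenvalues of $\Sigma$ are less than $\frac14$. Hence $\tau\le4$, and $B=\Sigma^{-1}-Q$ satisfies $0\preceq B\preceq4\Id$. Define
$$
u_j\eqdef Q^{\frac12}e_j\qquad\mathrm{and}\qquad S\eqdef Q^{\frac12}x=u_0+\sum_{j=1}^nx_ju_j .
$$
The conclusion of Lemma~\ref{lem:weights} implies that
\begin{equation}\label{eq:S small}
\omega|S|^2\le2R\ \ \text{on}\ \Omega,\qquad\mathrm{and}\qquad{\Pr}_\Omega\Big[\omega\ge\frac14\Big]\ge\frac13 .
\end{equation}

Multiplying $b_i$ by a positive number affects neither $\Omega$ nor the condition on $\delta$. So assume that $\langle\Sigma b_i,b_i\rangle=1$ for all $i\in I$. Put $t_i=Q^{1/2}\Sigma b_i$ and $w_i=B\Sigma b_i$. Since $Q\preceq\Sigma^{-1}$ and $B^2\preceq4B\preceq4\Sigma^{-1}$, we have
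\begin{equation}\label{eq:split}
|t_i|\le1,\qquad|w_i|\le2,\qquad\mathrm{and}\qquad b_i(j)=\langle t_i,u_j\rangle+w_i(j)\quad\text{for}\ 0\le j\le n .
\end{equation}
Consider the following functions on $\Omega$ and their $L_1$ norms:
$$
Y_i\eqdef\sqrt\omega\,\langle b_i,x\rangle=\langle t_i,\sqrt\omega\, S\rangle+\sqrt\omega\,\langle w_i,x\rangle,\qquad a_i\eqdef\E_\Omega[|Y_i|].
$$
By the choice of $\delta$ we have $\delta|b_i|^2\le\E_\Omega[Y_i^2]=1-\delta|b_i|^2$, so $\frac12\le\E_\Omega[Y_i^2]\le1$. By~\eqref{eq:linear}, \eqref{eq:S small} and~\eqref{eq:split} we have $\E_\Omega[Y_i^4]\lesssim M^4$. H\"older's inequality now yields
\begin{equation}\label{eq:a lower}
1\ge a_i\ge\frac{(\E_\Omega[Y_i^2])^{3/2}}{(\E_\Omega[Y_i^4])^{1/2}}\gtrsim M^{-2}\gtrsim k^{-\frac16}.
\end{equation}

Next we use the definition of $\Omega$, which says that $|Y_i|=x_iY_i$. Thus
$$
a_i=\big\langle t_i,\E_\Omega[x_i\sqrt\omega\, S]\big\rangle+\langle\Gamma_{\sqrt\omega}\,e_i,w_i\rangle+\E_\Omega[\sqrt\omega]\,w_i(i).
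$$
Since $b_i(i)=0$, we have $w_i(i)=-\langle t_i,u_i\rangle$. Therefore
$$
a_i\le|\langle t_i,u_i\rangle|+\varepsilon_i,\qquad\mathrm{where}\qquad\varepsilon_i\eqdef\big|\E_\Omega[x_i\sqrt\omega\, S]\big|+2|\Gamma_{\sqrt\omega}\,e_i| .
$$
By~\eqref{eq:HS} with $\psi=1$, the operator norm of $\E_\Omega[xx^{\mathsf T}]$ is at most $1+M$. So, by Cauchy--Schwarz, every $F:\Omega\to\R$ satisfies $|\E_\Omega[Fx]|^2\le(1+M)\E_\Omega[F^2]$. Apply this to each coordinate of $\sqrt\omega\, S$ and sum. Together with~\eqref{eq:HS} and~\eqref{eq:S small}, this gives
$$
\sum_{i\in I}\varepsilon_i^2\lesssim(1+M)R+M^2\lesssim k^{\frac14}.
$$
Hence there is $I'\subseteq I$ with $|I'|\ge k/2$ on which $\varepsilon_i\lesssim k^{-3/8}$. Since $k$ is large, \eqref{eq:a lower} shows that $\varepsilon_i\le a_i/2$ on $I'$, and so
\begin{equation}\label{eq:u large}
\forall\, i\in I',\qquad|u_i|\ge|\langle t_i,u_i\rangle|\ge\frac{a_i}{2}.
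\end{equation}

Let $\beta=\frac18\min_{i\in I'}a_i\gtrsim k^{-1/6}$, and take a maximal family of disjoint $\beta$-transversal pairs in $I'$. If it has at least $k/8$ members, then \eqref{eq:S small} and Lemma~\ref{lem:hilbert}(b) give the desired bound:
$$
\frac\alpha3\le\Pr\big[|S|\le\sqrt{8R}\big]\lesssim\frac{KR}{\beta^2k}\lesssim\frac{Kk^{\frac16}k^{\frac13}}{k}=\frac{K}{\sqrt k}.
$$

Otherwise, the set $I''\subseteq I'$ of indices that the family does not cover has size at least $k/4$ and contains no $\beta$-transversal pair. Fix $i\in I''$ for which $|u_i|$ is minimal. By~\eqref{eq:u large} we have $\beta\le a_i/8\le|u_i|/4$. So for each $j\in I''$ there is $s\in\R$ with $|u_j-su_i|<\beta$, and $|s|\ge\frac34$ because $|u_j|\ge|u_i|$. Using~\eqref{eq:u large} again,
$$
\forall\, j\in I'',\qquad|\langle t_i,u_j\rangle|\ge\frac34\cdot\frac{a_i}{2}-\beta\ge\frac{a_i}{4}.
$$
As $|w_i|\le2$, at most $256/a_i^2\lesssim k^{1/3}$ indices $j$ have $|w_i(j)|>a_i/8$. It follows from~\eqref{eq:split} that $|b_i(j)|\ge a_i/8$ for at least $k/8$ indices $j\in[n]$.

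On the other hand, $\Pr_\Omega[|Y_i|>6a_i]\le\frac16$ by Markov's inequality. Combined with~\eqref{eq:S small}, this gives $\Pr_\Omega[|\langle b_i,x\rangle|\le12a_i]\ge\frac16$. Lemma~\ref{lem:hilbert}(a), applied on the real line, now yields
\[
\frac\alpha6\le\Pr\big[|\langle b_i,x\rangle|\le12a_i\big]\lesssim\frac{K}{\sqrt k}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $x$ be the random vector of Theorem~\ref{thm:fourier}, and let $I$ consist of $k$ indices with $\|v_i\|_X\ge1$. For $i\in I$ choose $\phi_i\in X^*$ of norm $1$ with $\phi_i(v_i)=\|v_i\|_X$, and define $\ell_i(y)=\phi_i(z)-\sum_{j\ne i}y_j\phi_i(v_j)$. If $\|\sum_jx_jv_j-z\|_X<1$, then $\big|x_i\|v_i\|_X-\ell_i(x)\big|<1\le\|v_i\|_X$, and hence $x_i\ell_i(x)>0$, for every $i\in I$. So \eqref{eq:main} follows from Theorem~\ref{thm:transfer}.
\end{proof}

\section{Proofs of Corollary~\ref{cor:distinct} and Theorem~\ref{thm:markov}}

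\begin{proof}[Proof of Corollary~\ref{cor:distinct}]
For $s\in(0,1]$ let $T_s\subseteq[n]$ contain each index independently with probability $s/2$. Since $e^{-s\|t\|_\T^2}\le e^{-s\sin^2t}\le1-\frac s2+\frac s2\cos^2t$, every $\theta\in\R^n$ satisfies
$$
\frac{1}{(1+V(\theta))^2}\lesssim\int_0^1se^{-sV(\theta)}\,ds\le\int_0^1s\,\E\Big[\prod_{j\in T_s}\cos^2\theta_j\Big]ds.
$$
For $T\subseteq[n]$, the integral $\int_0^1\prod_{j\in T}\cos^2(2\pi tv_j)\,dt$ is the probability that two sums $\sum_{j\in T}\pm v_j$, with all signs independent, are equal. By the theorem of S\'ark\"ozy and Szemer\'edi~\cite{SS65} this is $\lesssim(1+|T|)^{-3/2}$. The binomial variable $|T_s|$ satisfies $\E[(1+|T_s|)^{-3/2}]\lesssim(sn)^{-3/2}$. By Fourier inversion and~\eqref{eq:decay},
\[
\Pr\big[\langle v,x\rangle=z\big]\le\int_0^1\big|\E[e^{2\pi\ii t\langle v,x\rangle}]\big|\,dt\lesssim\int_0^1\frac{s}{(sn)^{3/2}}\,ds=\frac{2}{n^{3/2}}.\qedhere
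\]
\end{proof}

For the rest of this section we work in the setting of Theorem~\ref{thm:markov}. Write $\gamma=1-\lambda$ and $\xi=(f_1(W_1),\ldots,f_n(W_n))$. Let $D$ be a random diagonal matrix in which $D_{jj}$ has the law of $\frac12|f_j(W)-f_j(W')|$ conditioned to be at least $1$. Since $f_j$ is spread,
$$
1-\big|\E[e^{\ii\theta_j\xi_j}]\big|^2=2\,\E\Big[\sin^2\frac{\theta_j(f_j(W)-f_j(W'))}{2}\Big]\ge\E\big[\sin^2(D_{jj}\theta_j)\big]\ge\frac{4}{\pi^2}\E\big[\|D_{jj}\theta_j\|_\T^2\big].
$$
Lemma~\ref{lem:product} and Jensen's inequality therefore give
\begin{equation}\label{eq:markov decay}
\forall\,\theta\in\R^n,\qquad\big|\E\big[e^{\ii\langle\theta,\xi\rangle}\big]\big|\le\E\big[e^{-\gamma V(D\theta)/10}\big].
\end{equation}
In particular, \eqref{eq:general decay} holds with $K\lesssim1$. The next lemma takes the place of limited independence.

\begin{lemma}\label{lem:projection}
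There is a universal $c_2>0$ such that for every orthogonal projection $P$ on $\R^n$ of rank $R$ and every $y\in\R^n$ we have $\E[\exp(-\frac12|P(\xi-y)|^2)]\le e^{-c_2\gamma R}$.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in the range of $P$. As in~\eqref{eq:esseen}, the expectation is at most $\E_D\E_g[\exp(-\gamma V(Dg)/10)]$ by~\eqref{eq:markov decay}. Fix $D$ and put $\kappa_j=|Pe_j|^2\le1$. Omit the indices with $\kappa_j=0$, for which $g_j=0$, and put $\nu_j=Pe_j/\sqrt{\kappa_j}$. The $\nu_j$ are unit vectors, $\sum_j\kappa_j\nu_j\nu_j^{\mathsf T}=P$ and $\sum_j\kappa_j=R$. Under these conditions, the geometric Brascamp--Lieb inequality~\cite{BL76,Bal89} in its Gaussian form states that
$$
\E\Big[\prod_jF_j(\langle g,\nu_j\rangle)^{\kappa_j}\Big]\le\prod_j\big(\E[F_j(Z)]\big)^{\kappa_j}
$$
for all measurable $F_j:\R\to[0,\infty)$, where $Z$ is a standard Gaussian variable. Choose
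$$
F_j(t)=\exp\Big(-\frac{\gamma}{10\kappa_j}\big\|D_{jj}\sqrt{\kappa_j}\,t\big\|_\T^2\Big),
$$
so that the left-hand side equals $\E_g[\exp(-\gamma V(Dg)/10)]$. By~\eqref{eq:wrapped} there is a universal $\varepsilon\in(0,1)$ with $\Pr[\|D_{jj}\sqrt{\kappa_j}Z\|_\T\le\varepsilon\sqrt{\kappa_j}]\le\frac12$. Hence $\E[F_j(Z)]\le\frac12+\frac12e^{-\gamma\varepsilon^2/10}\le e^{-c_2\gamma}$ with $c_2=\varepsilon^2/40$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:markov}]
Inequality~\eqref{eq:markov hilbert} is Lemma~\ref{lem:hilbert}(a) with $\beta=1$ and $k=n$.

To prove~\eqref{eq:markov banach}, take $c=\min\{\frac14,\frac12\sqrt{c_2}\}$ and $r=c\sqrt\gamma$. Let $\Omega$ be the event in~\eqref{eq:markov banach}, and assume that its probability $\alpha$ is positive. Choose $\phi_i\in X^*$ of norm $1$ with $\phi_i(v_i)\ge1$, and put $b_i=(\phi_i(v_1),\ldots,\phi_i(v_n))$. Fix $\delta>0$ with $\delta|b_i|^2\le r^2$ for all $i$. Define
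$$
y\eqdef\E_\Omega[\xi]\qquad\mathrm{and}\qquad\Sigma\eqdef\delta\,\Id+\E_\Omega\big[(\xi-y)(\xi-y)^{\mathsf T}\big].
$$
On $\Omega$ we have $|\langle b_i,\xi\rangle-\phi_i(z)|\le r$, so $\langle\Sigma b_i,b_i\rangle\le2r^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:precision}
1\le\langle b_i,e_i\rangle^2\le2r^2\langle\Sigma^{-1}e_i,e_i\rangle .
\end{equation}

Let $P$ be the spectral projection of $\Sigma$ for the interval $(0,4r^2]$, and let $R$ be its rank. By Jensen's inequality and Lemma~\ref{lem:projection},
$$
\alpha e^{-2r^2R}\le\alpha e^{-\frac12\tr(P\Sigma)}\le\E\Big[e^{-\frac12|P(\xi-y)|^2}\Big]\le e^{-c_2\gamma R}\le e^{-4r^2R}.
$$
Consequently
\begin{equation}\label{eq:rank}
1+r^2R\le1+\log\frac1\alpha\le\frac1\alpha .
\end{equation}
Put $u_j=\Sigma^{-1/2}Pe_j$ and $\beta=1/(4r)\ge1$. Since $\langle\Sigma^{-1}e_j,e_j\rangle\le|u_j|^2+1/(4r^2)$, inequality~\eqref{eq:precision} gives $|u_j|\ge2\beta$ for all $j$. Conditionally on $\Omega$, the vector $S=\sum_j(\xi_j-y_j)u_j$ has mean zero and covariance at most $P$.

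Take a maximal family of disjoint $\beta$-transversal pairs. Suppose that it has at least $n/4$ members. Since $\E_\Omega[|S|^2]\le R$, Markov's inequality, Lemma~\ref{lem:hilbert}(b) and~\eqref{eq:rank} give
$$
\frac\alpha2\le\Pr\big[|S|\le\sqrt{2R}+\beta\big]\lesssim\frac{1+r^2R}{\gamma n}\le\frac{1}{\alpha\gamma n},
$$
which is~\eqref{eq:markov banach}. Otherwise, more than $n/2$ indices are not covered by the family. Let $i$ be one of them and put $e=u_i/|u_i|$. Every uncovered $j$ has $\dist(u_j,\R e)<\beta$, and hence $|\langle u_j,e\rangle|\ge\beta\ge1$. Since $\E_\Omega[\langle S,e\rangle^2]\le1$, Lemma~\ref{lem:hilbert}(a) on the real line gives
\[
\frac\alpha2\le\Pr\big[|\langle S,e\rangle|\le\sqrt2\big]\lesssim\frac{1}{\sqrt{\gamma n}}.\qedhere
\]
\end{proof}

\end{document}
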